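\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\V{\mathcal V}
\def\pa{\partial}
\def\e{\varepsilon}
\def\de{\delta}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\om{\omega}
\def\spt{{\rm spt}\,}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Asymptotic periodicity in the Euclidean space]{Asymptotic periodicity for time-periodic reaction--diffusion equations in the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reaction--diffusion equations on $\R^n$, $n\ge2$, with a time-periodic nonlinearity. We prove that every bounded solution with non-negative, compactly supported initial datum converges to a single periodic solution, provided the homogeneous state that it selects at infinity is non-degenerate.
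\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns the long-time behavior of bounded solutions to
\begin{equation}\label{RD}\tag{RD}
\pa_tu=\Delta u+f(t,u)\quad\mbox{on $\R^n\times(0,\infty)$},\qquad u(0)=u_0,
\end{equation}
where $u_0\ge0$ is continuous and compactly supported and $f$ is periodic in time. We normalize the period to one, and assume that
\begin{equation}\label{f}
f(t+1,u)=f(t,u),\quad f(t,0)=0,\quad\mbox{$f$ and $f_u$ are locally H\"older continuous}
\end{equation}
on $\R\times[0,\infty)$. The basic question is whether every bounded solution synchronizes with the forcing, that is, converges to one solution of period one. Positive answers are known on the line, in balls, and for autonomous equations. To our knowledge the problem has remained open on $\R^n$ for $n\ge2$, where there is neither a Lyapunov functional nor a Sturm theory for non-radial solutions.

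A {\bf homogeneous state} is a non-negative $1$-periodic solution $h$ of $h'=f(t,h)$. Its {\bf exponent} is
\[
\l(h)=\int_0^1f_u(t,h(t))\,dt.
\]
To a bounded solution $u$ we associate the highest level that it reaches on arbitrarily large balls,
\begin{equation}\label{hu}
h_u(t)=\lim_{r\to\infty}\ \limsup_{k\to\infty,\,k\in\mathbb N}\ \inf_{x\in B_r}u(x,t+k).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, let $f$ satisfy \eqref{f}, and let $u$ be a global bounded solution of \eqref{RD} with $u_0\in C^0_c(\R^n)$, $u_0\ge0$, $u_0\not\equiv0$. Then $h_u$ is a homogeneous state and $\l(h_u)\le0$. If
\begin{equation}\label{ND}
\l(h_u)\ne0,
\end{equation}
then there are $c>0$ and a $1$-periodic solution $p$ of $\pa_tp=\Delta p+f(t,p)$ on $\R^n\times\R$ such that
\[
\lim_{t\to\infty}\ \sup_{|x|\le c\,t}|u(x,t)-p(x,t)|=0.
\]
Either $p=h_u$, or $p$ is radially symmetric and strictly decreasing about a point of the convex hull of $\spt u_0$, with $p(x,t)\to h_u(t)$ as $|x|\to\infty$, uniformly in $t$.
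\end{theorem}

\begin{remark}[Earlier work]
For autonomous $f$, convergence from compactly supported data was proved by Du and Matano \cite{DuM} when $n=1$. For $n\ge2$ it was proved by Du and Pol\'a\v cik \cite{DP}, under a non-degeneracy condition at certain zeros of $f$. Localized solutions were treated in \cite{CdPE,BJP,FoP}. Recent work covers non-compactly supported data \cite{Res} and nonlocal diffusion \cite{Hu}. These higher dimensional results all use a variational structure.

For periodic $f$, convergence is known on bounded intervals \cite{CM,BPS} and for positive solutions in a ball \cite{CP}. On the line it was proved by Feireisl and Pol\'a\v cik \cite{FP} for localized solutions, and by Ding and Matano \cite{DiM} for compactly supported data under a non-degeneracy condition. On $\R^n$, Pol\'a\v cik \cite{P05,P06,P11} proved asymptotic symmetry of localized solutions and sharpness of thresholds for general time dependence. Those results do not decide whether the symmetric limiting dynamics is periodic. Theorem \ref{main} is the higher dimensional counterpart of \cite{DiM} and the periodic counterpart of \cite{DP}. Theorem \ref{thm conv} below extends the convergence theorem of \cite{FP} for localized solutions to $n\ge2$.
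\end{remark}

\begin{remark}[On assumption \eqref{ND}]
This condition involves one solution of an ordinary differential equation. Nothing is assumed on the spatially non-constant periodic solutions, which may be degenerate, non-isolated, or unstable.

If no homogeneous state has exponent zero, then \eqref{ND} holds for every $u_0$. Two examples, with H\"older continuous periodic coefficients, are
\[
f=b(t)\,u\,(1-u)(u-a(t))\quad(b>0,\ 0<a<1),\qquad f=-a(t)\,u+b(t)\,u^q\quad(a,b>0,\ q>1).
\]
In the first, $\l(0),\l(1)<0$, and every other state has $\l(h)=\int_0^1b\,h\,(1-h)>0$. In the second, $\l(0)<0$, and every other state has $\l(h)=(q-1)\int_0^1b\,h^{q-1}>0$.
\end{remark}

\subsection{Open problems}
We do not treat the case $\l(h_u)=0$. There one cannot expect the exponential decay in space on which all our estimates rest. We also obtain no rate of convergence to $p$, although we prove an exponential rate for the non-radial part of $u$.

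\subsection{Analysis of the flow}
The plan of the proof comes from the study of the diffused volume-preserving mean curvature flow by Bonforte, Maggi and Restrepo \cite{BMR}. That flow is also a semilinear heat equation with a time-dependent coefficient, and its convergence is obtained in three moves:
\begin{itemize}
\item compact support and reflections leave room for only one bubble;
\item dividing a perturbation by the derivative of the bubble reveals strict stability modulo translations;
\item the linear equation solved by $\pa_tu$ upgrades subsequential convergence to convergence.
\end{itemize}
The last two moves use the energy and the minimality of the bubble. We replace these by the maximum principle and by counting sign changes of the increment $u(t+1)-u(t)$.

Let $g:\R^2\to\R$ be $1$-periodic in $t$, with $g$ and $g_v$ locally H\"older continuous, $g(t,0)=0$, and $\int_0^1g_v(t,0)\,dt<0$. A bounded $v\in C^{2,1}(\R^n\times[1,\infty))$ is a {\bf localized almost solution} for $g$ if, for some $C,\s>0$,
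\begin{equation}\label{almost}
\begin{gathered}
|\pa_tv-\Delta v-g(t,v)|\le C\,e^{-\s t},\\
\liminf_{t\to\infty}\inf_{\R^n}v(t)\ge0,\qquad\lim_{r\to\infty}\limsup_{t\to\infty}\sup_{\R^n\setminus B_r}|v(t)|=0.
\end{gathered}
\end{equation}
The first move reduces Theorem \ref{main} to the study of such functions.

\begin{theorem}[The state at infinity]\label{thm state}
Let $u$ be as in Theorem \ref{main}. Then $h=h_u$ is a homogeneous state with $\l(h)\le0$. If $\l(h)<0$, then there are $c>0$ and a localized almost solution $v$ for $g(t,v)=f(t,h+v)-f(t,h)$ such that $v=u-h$ on $\{|x|\le ct,\ t\ge1\}$.
\end{theorem}

The second move gives a rate for the asymptotic symmetry of $v$. For autonomous equations, exponentially small forcing terms were considered in \cite{FoP}.

\begin{theorem}[Exponential symmetrization]\label{thm sym}
If $n\ge2$ and $v$ is a localized almost solution, then there are $x_0\in\R^n$ and $C,\s>0$ such that
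\[
|v(x,t)-v(y,t)|\le C\,e^{-\s t}\qquad\mbox{whenever $|x-x_0|=|y-x_0|$}.
\]
\end{theorem}

The spherical average of $v$ is then a radial almost solution. For exact solutions on compact intervals, the sign changes of the increment are the classical tool for proving asymptotic periodicity \cite{CM,BPS,CP}. Here new sign changes can be created by the error term or can arrive from infinity. The third move consists in showing that they cannot affect the increment forever.

\begin{theorem}[Convergence of localized solutions]\label{thm conv}
If $n\ge2$ and $v$ is a localized almost solution, then
\[
\sum_{k=1}^\infty\|v(k+1)-v(k)\|_{L^\infty(\R^n)}<\infty,
\]
and $\|v(t)-\phi(t)\|_{L^\infty(\R^n)}\to0$ for a $1$-periodic solution $\phi$ of $\pa_t\phi=\Delta\phi+g(t,\phi)$. Either $\phi\equiv0$, or $\phi$ is positive, radially symmetric, strictly decreasing, and exponentially decaying in space.
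\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec back} fixes notation and recalls the known results we use. Theorems \ref{thm state}, \ref{thm sym} and \ref{thm conv} are proved in Sections \ref{sec state}, \ref{sec sym} and \ref{sec conv}. They are combined in Section \ref{sec main}.

\section{Background material on parabolic equations}\label{sec back}

\subsection{Basic conventions}\label{sec conventions}
We write $w(t)=w(\cdot,t)$, and $\|\cdot\|$ for the supremum norm on $\R^n$. The letters $i,j,k,\ell$ denote integers. The constants $C$ and $\s$ may depend on the solution, and $\s$ may be decreased finitely many times. We extend $f$ linearly to $u<0$. Since our solutions are bounded, we may assume that $f_u$ and $g_v$ are bounded and uniformly H\"older continuous.

For a bounded solution or almost solution $w$, let $\om(w)$ be the set of locally uniform limits of $w(\cdot,\cdot+k_j)$ with $k_j\to\infty$. By parabolic estimates, this is a non-empty compact set of entire classical solutions, invariant under integer time shifts.

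Given $g$ as above, define $\g>0$ and a periodic function $\varphi$ by
\[
2\g=-\int_0^1g_v(t,0)\,dt,\qquad\varphi(t)=\exp\int_0^t\big(g_v(s,0)+2\g\big)\,ds.
\]
Replacing $v$ by $v/\varphi$ gives an equation of the same form with $g_v(t,0)=-2\g$, and does not affect our statements. We always make this substitution, and fix $\de_0>0$ such that
\begin{equation}\label{gamma}
g_v(t,v)\le-\g\qquad\mbox{if $|v|\le\de_0$}.
\end{equation}

\subsection{Reflections and barriers}
For $|\nu|=1$ and $s\in\R$, let $x^{\nu,s}=x-2(x\cdot\nu-s)\nu$. If $\{x\cdot\nu>s\}$ does not meet $\spt u_0$, the maximum principle gives $u(x^{\nu,s},t)\ge u(x,t)$ in this half-space; see \cite{Jones,Fei,BMR}. Therefore
\begin{equation}\label{refl1}
\nu\cdot\nabla u\le0\quad\mbox{on every half-space $\{x\cdot\nu>s\}$ disjoint from $\spt u_0$}.
\end{equation}
Fix $R$ with $\spt u_0\subset B_R$. Reflecting in the bisector of $x$ and $y$, we find
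\begin{equation}\label{refl2}
u(x,t)\ge u(y,t)\qquad\mbox{if $|y|\ge|x|+2R$}.
\end{equation}

Next, let $\Omega$ be open, and let $w\le M$ on $\Omega\times[s,t]$, with $w(s)\le M_0$ on $\Omega$. Suppose that $\pa_tw\le\Delta w-\g w+\theta$ wherever $w>0$, where $M,M_0,\theta\ge0$. With $\k=\sqrt{\g/n}$ we have
\begin{equation}\label{B}
w(x,t)\le M_0\,e^{-\g(t-s)}+2n\,M\,e^{-\k\,{\rm dist}(x,\pa\Omega)}+\theta/\g,\qquad\forall x\in\Omega.
\end{equation}
To see this, compare on the cube with center $x$ and half-side $l={\rm dist}(x,\pa\Omega)/\sqrt n$. For the middle term use $M\sum_i\cosh(\sqrt\g\,(y_i-x_i))/\cosh(\sqrt\g\,l)$.

\subsection{Entire solutions}
We use the following result.

\medskip
\noindent{\bf Theorem P} \cite{P06}. {\it Let $g$ be as above. Let $V$ be a positive bounded solution of $\pa_tV=\Delta V+g(t,V)$ on $\R^n\times\R$, with $V(x,t)\to0$ as $|x|\to\infty$ uniformly in $t$. Then $V$ is radially symmetric about a point $z_V$ independent of $t$, and $(x-z_V)\cdot\nabla V<0$ for $x\ne z_V$.}

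\subsection{Sign changes}
Let $w$ be continuous and radial, and let $\theta\ge0$. We denote by $Z_\theta(w)$ the supremum of those $m$ for which there are radii $0\le r_0<\dots<r_m$ at which $w$ has alternating signs and modulus larger than $\theta$. We set $Z_\theta(w)=0$ if $\|w\|\le\theta$, and $Z=Z_0$. From the definition,
\begin{equation}\label{Zbasic}
Z_\theta(w)=Z\big({\rm sign}(w)(|w|-\theta)_+\big),\qquad Z_\theta(w)\le Z(y)\ \mbox{ if $\|w-y\|\le\theta$}.
\end{equation}
Moreover, $Z(w)\le\liminf_jZ_{\theta_j}(w_j)$ if $w_j\to w$ pointwise and $\theta_j\to0$.

Let $W\not\equiv0$ be a continuous radial solution of $\pa_tW=\Delta W+PW$ on $\R^n$, bounded on compact time intervals, with $P$ radial, bounded, and H\"older continuous. By backward uniqueness \cite{ESS}, $W(t)\not\equiv0$ for every $t$. The Sturm theory of \cite{Ang}, in the radial form of \cite{CP}, gives the following.
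\begin{itemize}
\item[(Z1)] $Z(W(t))$ is non-increasing in $t$.
\item[(Z2)] Except for countably many $t$, all zeros of $r\mapsto W(r,t)$ on $[0,\infty)$ are simple. In particular, $W(0,t)\ne0$ at such times.
\item[(Z3)] If $W(0,t_0)=0$, $s<t_0<t$, and $Z(W(s))<\infty$, then $Z(W(t))<Z(W(s))$.
\end{itemize}

\section{The state at infinity (Proof of Theorem \ref{thm state})}\label{sec state}

\begin{proof}[Proof of Theorem \ref{thm state}]
{\it Step one}: We identify $h=h_u$. Every $U\in\om(u)$ inherits \eqref{refl2}. Hence
\[
U_\infty(t):=\inf_xU(x,t)=\lim_{|x|\to\infty}U(x,t),
\]
and $U_\infty'=f(t,U_\infty)$. By \eqref{hu} and a diagonal argument, $h(t)=\max_{U\in\om(u)}U_\infty(t)$. Solutions of the ordinary differential equation do not cross, so a single $U^*\in\om(u)$ attains this maximum for all $t$. Thus $h$ is a homogeneous state, and
\begin{equation}\label{Ustar}
U^*=\lim_{j\to\infty}u(\cdot,\cdot+k_j)\ge h\qquad\mbox{on $\R^n\times\R$},
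\end{equation}
for some $k_j\to\infty$. Furthermore, for each $\e>0$ there is $r_\e>R$ such that
\begin{equation}\label{far}
u(x,t)\le h(t)+\e\qquad\mbox{for $|x|\ge r_\e$ and $t\ge0$}.
\end{equation}
Otherwise this would fail at points $(x_j,t_j)$ with $|x_j|\to\infty$. Since $u$ vanishes at spatial infinity on bounded time intervals, $t_j\to\infty$. Then \eqref{refl2} would produce $U\in\om(u)$ with $U_\infty\ge h+\e$ at some time.

\medskip
\noindent{\it Step two}: We show that $\l=\l(h)\le0$. Suppose that $\l>0$. Choose $\e>0$ with $f_u(t,h+s)\ge f_u(t,h)-\l/4$ for $|s|\le\e$. Choose a ball $B\subset\{x_1>r_\e\}$ whose first Dirichlet eigenvalue is less than $\l/4$. Testing with the first eigenfunction gives:
\begin{itemize}
\item[(G)] a bounded non-negative solution of $\pa_tq=\Delta q+Pq$ on $B\times(\tau,\infty)$, with $P\ge f_u(t,h)-\l/4$, vanishes identically.
\end{itemize}
By \eqref{Ustar} and \eqref{far}, (G) applies to $U^*-h$. The strong maximum principle then gives $U^*\equiv h$.

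On the other hand, $-\pa_1u>0$ on $\{x_1>R\}$ for $t>0$. This follows from \eqref{refl1} and the strong maximum principle, since $u(t)$ is positive and vanishes at infinity. By (G), we have $\sup_B|u-h|>\e$ at arbitrarily large times.

Let $s_j$ be the last time before $k_j$ at which $\sup_B|u-h|=\e$. Then $s_j\to\infty$ and $k_j-s_j\to\infty$. In the limit we find $U\in\om(u)$ and $\tau\in[0,1]$ such that $\sup_B|U(t)-h(t)|\le\e$ for $t\ge\tau$, with equality at $t=\tau$. By (G) and the strong maximum principle, $\pa_1U=0$ on $\{x_1>R\}$ for $t>\tau$. Hence $U=U_\infty$ there. But then $U_\infty-h$ is a non-zero function of $t$ alone with $|U_\infty-h|\le\e$, and its modulus contradicts (G).

\medskip
From now on $\l<0$. If $h\equiv0$, then $v=u$ is a localized almost solution by \eqref{far}. We thus assume that $h>0$. Let $w=(u-h)/\varphi$, which solves the normalized equation $\pa_tw=\Delta w+g(t,w)$. Let $\underline w=-h/\varphi$ be the solution corresponding to $u=0$. We may assume that $\underline w<-\de_0$. Set $\de=\de_0/4$, and use \eqref{far} to fix $r_1>R$ with $w\le\de$ on $\{|x|\ge r_1\}$. By \eqref{B},
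\begin{equation}\label{upper}
w(x,t)\le C\,\big(e^{-\g t}+e^{-\k|x|}\big).
\end{equation}
We need a matching lower bound on an expanding ball.

\medskip
\noindent{\it Step three}: We construct periodic solutions on annuli. For $K>r_1$, let $\Psi_K$ solve the equation of $w$ on $\{r_1<|x|<K\}$. We impose $\Psi_K=\de$ on $\{|x|=r_1\}$, and $\Psi_K=\underline w$ on $\{|x|=K\}$ and at $t=0$. This function is radial, and comparison gives
\begin{equation}\label{PsiK}
\underline w\le\Psi_K\le\de\,e^{-\k(r-r_1)},\qquad\Psi_K(t+1)\ge\Psi_K(t).
\end{equation}
It also shows that $\Psi_K$ increases with $K$. By \eqref{PsiK}, $\pa_r\Psi_K\le0$ on both boundary spheres. The maximum principle, after smoothing the initial datum, then gives $\pa_r\Psi_K\le0$ everywhere.

Thus $\Phi_K=\lim_k\Psi_K(\cdot,\cdot+k)$ is a periodic, radially non-increasing solution. Since $w(0)=\underline w(0)$ outside $B_{r_1}$, comparison in the exterior domain gives $w\le\lim_K\Psi_K\le\lim_K\Phi_K$. By \eqref{Ustar},
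\begin{equation}\label{Phi}
\lim_{K\to\infty}\Phi_K\ge0,
\end{equation}
where the convergence is locally uniform.

Let $\rho_K$ be the largest radius with $\min_t\Phi_K(\rho_K,t)\ge-\de$. By \eqref{Phi}, $\rho_K\to\infty$. Along a sequence $K\to\infty$, the functions $\Phi_K(\rho_K+r,t)$ converge on $\{r\le0\}$ to a periodic solution $\Phi_*$ of the one-dimensional equation. It satisfies
\[
\pa_r\Phi_*\le0,\qquad-\de\le\Phi_*\le0,\qquad\min_t\Phi_*(0,t)=-\de.
\]
By \eqref{gamma}, $\Phi_*$ cannot be independent of $r$. Hence $\pa_r\Phi_*<0$ for $r<0$. We conclude that, for some $c_0>0$ and all large $K$ in the sequence,
\begin{equation}\label{steep}
\pa_r\Phi_K\le-c_0\ \mbox{ on $[\rho_K-2,\rho_K-1]\times\R$},\qquad\Phi_K(\rho_K-2,t)<0\ \mbox{ for all $t$}.
\end{equation}

\medskip
\noindent{\it Step four}: We construct a continuous periodic subsolution $\psi$ on $\R^n$ such that
\begin{equation}\label{psi}
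\underline w\le\psi<0,\qquad\psi=-\de\ \mbox{ on $B_{r_1}$},\qquad\psi=\underline w\ \mbox{ outside a ball}.
\end{equation}
Let $\chi$ be a smooth cut-off with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. For $\xi=|x|-1\in[r_1,K]$, set
\[
\psi_0(x,t)=\Phi_K(\xi,t)-z(x),\qquad z(x)=3\de\,\chi(\xi-\rho_K)\,e^{-\k(\xi-r_1)}.
\]
Where $z\ne0$, both $\Phi_K$ and $\psi_0$ lie in $[-\de_0,\de_0]$. Therefore
\[
\pa_t\psi_0-\Delta\psi_0-g(t,\psi_0)\le\frac{n-1}{\xi(\xi+1)}\,\pa_r\Phi_K+\Delta z-\g z.
\]
The right-hand side is non-positive for $\xi\notin[\rho_K-2,\rho_K-1]$, because $\k^2\le\g$. On that interval it is at most $-c_0/\rho_K^2+Ce^{-\k\rho_K}$, by \eqref{steep} and $n\ge2$. So $\psi_0$ is a subsolution for large $K$. By \eqref{PsiK} and \eqref{steep}, $\underline w\le\psi_0<0$.

We have $\psi_0=-2\de$ at $\xi=r_1$. By \eqref{Phi}, there is a fixed $r_2$ such that $\psi_0>-\de$ at $\xi=r_2$ for large $K$. Fix such a $K$, and let
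\[
\psi=\begin{cases}-\de,&\xi\le r_1,\\ \max\{-\de,\psi_0\},&r_1\le\xi\le r_2,\\ \psi_0,&r_2\le\xi\le K,\\ \underline w,&\xi\ge K.\end{cases}
\]
The constant $-\de$ is a strict subsolution, and all the corners of $\psi$ are convex. Hence $\psi$ is a weak subsolution, and \eqref{psi} holds.

\medskip
\noindent{\it Conclusion}: By \eqref{Ustar} and \eqref{psi}, $w(k_0)\ge\psi(0)$ for some $k_0$. By the strong maximum principle, the solution starting from $\psi(0)$ is strictly larger than $\psi(0)$ at time one. As $\psi(0)$ is equal to $\underline w(0)$ outside a ball, at time one this solution dominates $\psi(\cdot-y,0)$ for all $|y|\le c_1$, with $c_1>0$. Iterating, $w(k_0+k)\ge\psi(\cdot-y,0)$ for $|y|\le c_1k$. Hence
\[
w(x,t)\ge-\de\qquad\mbox{for $|x|\le c_1(t-k_0-1)$}.
\]
We apply \eqref{B} to $-w$ on $B_{c_1t/3}\times[t/2,t]$, and obtain $w\ge-Ce^{-\s t}$ for $|x|\le c_1t/4$. Together with \eqref{upper} and interior estimates, this gives
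\[
|w|+|\nabla w|\le C\,e^{-\s t}\qquad\mbox{for $c_1t/16\le|x|\le c_1t/8$}.
\]
Multiplying $w$ by a cut-off function of $|x|/t$ with transition in this annulus, we obtain a function satisfying \eqref{almost}. The theorem holds with $c=c_1/16$.
\end{proof}

\section{Strict stability modulo translations (Proof of Theorem \ref{thm sym})}\label{sec sym}

\begin{proof}[Proof of Theorem \ref{thm sym}]
There is $L$ such that $|v|\le\de_0$ for $|x|\ge L$ and large $t$. Applying \eqref{B} to $\pm v$ on $[t/2,t]$, we find
\begin{equation}\label{tail}
|v(x,t)|\le C\,\big(e^{-\k|x|}+e^{-\s t}\big).
\end{equation}
Hence convergence to elements $V$ of $\om(v)$ takes place in $C^1(\R^n)$, locally uniformly in time. Moreover, $V\ge0$ and $V+|\nabla V|\le Ce^{-\k|x|}$.

If $\|v(t)\|\le\de_0/2$ at arbitrarily large times, then $v$ decays exponentially by \eqref{gamma}, and there is nothing to prove. We thus assume that $\|v(t)\|>\de_0/2$ for large $t$. Then every $V\in\om(v)$ is positive, Theorem P applies, and the centers $z_V$ are bounded. Let
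\[
\V=\{V(z_V+\cdot,\cdot):V\in\om(v)\}.
\]
This set is compact and invariant under integer time shifts. After increasing $L$, we have $g_v(t,V)\le-\g$ for $|x|\ge L$ and $V\in\V$.

\medskip
\noindent{\it Step one}: We prove that there is $\Lambda\in\mathbb N$ with the following property. If $V\in\V$, and if $W$ is odd in $x_1$ and solves
\begin{equation}\label{lin}
\pa_tW=\Delta W+g_v(t,V)\,W
\end{equation}
with $\|W(0)\|\le1$, then
\begin{equation}\label{contr}
\inf_{\mu\in\R}\|W(\Lambda)-\mu\,\pa_1V(\Lambda)\|\le\frac14.
\end{equation}
A related Liouville theorem for \eqref{lin} is proved in \cite{P06}.

Let $H=\{x_1>0\}$, $D=H\cap B_L$, $\zeta=\min\{x_1,1\}$, and $q=-\pa_1V$. Then $q$ is a positive solution of \eqref{lin} in $H$, with $q\le C\zeta$. By Hopf's lemma and the compactness of $\V$, we have $q\ge\zeta/C$ on $D\times\R$. As in \cite{FM}, consider
\[
A\,(1-e^{-\g t})\,q+e^{-\g t}\zeta.
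\]
Since $\zeta$ is concave, applying $\pa_t-\Delta-g_v$ to this function gives at least $e^{-\g t}\big(A\g q-(\g+g_v)\zeta\big)$. This is non-negative in $H$ for a large constant $A$. Gradient estimates give $|W(s+1)|\le C\|W(s)\|\,\zeta$ for odd solutions. Therefore
\begin{equation}\label{S}
|W(t)|\le C\,\|W(s)\|\,\big(q(t)+e^{-\g(t-s)}\big)\qquad\mbox{on $H$, for $t\ge s+1$}.
\end{equation}

Suppose that \eqref{contr} fails for a sequence $\Lambda_j\to\infty$, and shift time by $\Lambda_j$. By \eqref{S}, we obtain in the limit some $V\in\V$ and an odd solution $W$ of \eqref{lin} for $t\le0$, with $|W|\le Cq$ in $H$. The convergence is uniform in $x$, so $W(0)$ is not a multiple of $q(0)$.

Let $\mu=\sup_{D\times(-\infty,0]}W/q$ and $Y=\mu q-W$. Then $Y\ge0$ in $D$. Since $Y$ is bounded and ancient, and $g_v\le-\g$ outside $D$, the maximum principle gives $Y\ge0$ in $H$. Choose $(x_j,t_j)\in D\times(-\infty,0]$ along which $Y/q\to0$. The strong maximum principle and Hopf's lemma, applied to a limit of $Y(\cdot,t_j+\cdot)$, show that $Y(t_j-1)\to0$ locally uniformly. The convergence is uniform, because $|Y|\le Cq$. Now \eqref{S} gives $Y(0)=0$, a contradiction.

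\medskip
\noindent{\it Step two}: Set
\[
w_{\nu,s}(x,t)=v(x^{\nu,s},t)-v(x,t),\qquad a_\nu(t)=\inf_{s\in\R}\|w_{\nu,s}(t)\|.
\]
By Theorem P, $a_\nu(t)\to0$ uniformly in $\nu$. By \eqref{tail}, for large $t$ the infimum is attained in a fixed bounded set. We claim that
\begin{equation}\label{rec}
a_\nu(k+\Lambda)\le\frac12\,a_\nu(k)+e^{-\s k/2}\qquad\mbox{for all large $k$ and all $\nu$}.
\end{equation}
Otherwise there are $k_j\to\infty$ and $\nu_j$ such that
\[
a_{\nu_j}(k_j+\Lambda)>b_j/2,\qquad b_j:=a_{\nu_j}(k_j)+2e^{-\s k_j/2}\to0.
\]
We may assume that $v_j=v(\cdot,k_j+\cdot)$ converges to some $V$, and that the optimal hyperplanes at time $k_j$ converge. The limit hyperplane contains $z_V$. After a convergent sequence of rigid motions, all these hyperplanes are $\{x_1=0\}$, and $V\in\V$.

Let $W_j=\big(v_j(-x_1,x',t)-v_j(x,t)\big)/b_j$. Then $W_j$ is odd and $\|W_j(0)\|\le1$. On $[0,\Lambda]$ it solves \eqref{lin} up to errors that tend to zero uniformly. By step one, there is a bounded sequence $\mu_j$ with
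\[
\|W_j(\Lambda)-\mu_j\,\pa_1V(\Lambda)\|\le\frac14+o(1).
\]
We move the hyperplane to $\{x_1=\tau_j\}$, where $\tau_j=\mu_jb_j/2$. As $\pa_1V$ is odd, we have, uniformly in $x$,
\[
v_j(2\tau_j-x_1,x',\Lambda)-v_j(x,\Lambda)=b_j\,\big(W_j(x,\Lambda)-\mu_j\,\pa_1V(x,\Lambda)+o(1)\big).
\]
Thus $a_{\nu_j}(k_j+\Lambda)\le(1/4+o(1))\,b_j$, a contradiction.

\medskip
\noindent{\it Conclusion}: By \eqref{rec}, $a_\nu(k)\le Ce^{-\s k}$ uniformly in $\nu$, with a smaller $\s$. Let $s_k$ be optimal at time $k$. The linear equation for $w_{\nu,s_k}$ gives $\|w_{\nu,s_k}(t)\|\le Ce^{-\s k}$ on $[k,k+1]$. Composing two reflections, and setting $y=2(s_{k+1}-s_k)\nu$, we find
\[
\|v(\cdot+y,k+1)-v(\cdot,k+1)\|\le C\,e^{-\s k}.
\]
If $y\ne0$, at most $1+C/|y|$ translations by $y$ lead from a point where $|v|>\de_0/2$ to one where $|v|<\de_0/4$. Hence $|y|\le Ce^{-\s k}$. So $s_k$ converges exponentially to some $s(\nu)$, and $\|w_{\nu,s(\nu)}(t)\|\le Ce^{-\s t}$ uniformly in $\nu$.

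Fix $V\in\om(v)$. It is symmetric about every hyperplane $\{x\cdot\nu=s(\nu)\}$, so all these hyperplanes contain $x_0=z_V$. Any two points at the same distance from $x_0$ are exchanged by one of these reflections, and the theorem follows.
\end{proof}

\section{Summability of the increments (Proof of Theorem \ref{thm conv})}\label{sec conv}

\begin{proof}[Proof of Theorem \ref{thm conv}]
By Theorem \ref{thm sym}, the spherical average of $v$ about $x_0$ is a localized almost solution, exponentially close to $v$. We may thus assume that $v$ is radial about the origin. After an integer time shift, $|v|\le\de_0$ for $|x|\ge L$ and all $t\ge0$. The increment $d(t)=v(t+1)-v(t)$ satisfies
\begin{equation}\label{deq}
|\pa_td-\Delta d-P\,d|\le C\,e^{-\s t},\qquad P=\int_0^1g_v(t,v+s\,d)\,ds,
\end{equation}
with $P\le-\g$ for $|x|\ge L$. Let $N_k=\|d(k)\|$. It suffices to prove that $\sum N_k<\infty$. Indeed, $v$ then converges to a periodic element of $\om(v)$, which has the stated properties by \eqref{tail} and Theorem P.

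Fix $\eta=\min\{\s,\g\}/4$. We may assume that $e^{\eta k}N_k$ is unbounded, since otherwise we are done.

\medskip
\noindent{\it Step one, records and profiles}: We call $k$ a {\it record} if $e^{2\eta k}N_k\ge e^{2\eta i}N_i$ for all $i\le k$. We call it a {\it strong record} if the same holds with $\eta$ in place of $2\eta$. Strong records are records, and there are infinitely many of them. A {\it gap} is the distance between two consecutive records.

At large records $k$ we have $N_k\ge e^{-2\eta k}/C$, and
\[
\|d(t)\|\le C\,e^{2\eta(k-t)}N_k\qquad\mbox{for $t\le k$}.
\]
Given records $k_j\to\infty$, set $d_j=d(\cdot,k_j+\cdot)/N_{k_j}$. A subsequence converges, with its gradient, locally uniformly to an entire radial solution $W$ of a linear equation without error term. We apply \eqref{B} on $[t-\tau,t]$. For $t$ in a bounded interval and any $\tau>0$, this gives
\[
|d_j(x,t)|\le C\,e^{-(\g-2\eta)\tau}+C(\tau)\,e^{-\k|x|}+o(1).
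\]
So the convergence is uniform in $x$, $W(t)$ vanishes at infinity, and $\|W(0)\|=1$. We call any such limit $W$ a {\it profile}.

\medskip
\noindent{\it Step two, short gaps}: We prove that for each $\ell\ge1$ there is $\e_\ell\in(0,1/\ell)$ with the following property. If $k$ is a record and $e^{-3\eta k}\le\theta\le\e_\ell N_k$, then
\begin{equation}\label{short}
Z_{\theta\,e^{-3\eta\ell}}\big(d(k+\ell)\big)\le Z_\theta\big(d(k)\big).
\end{equation}
Otherwise this fails for sequences $k_j$ and $\theta_j\ge e^{-3\eta k_j}$ with $\tau_j=\theta_j/N_{k_j}\to0$. Then $k_j\to\infty$, and we may assume that $d_j$ converges to a profile $W$. The error term in the equation of $d_j$ is $o(\tau_j)$ on $[0,\ell]$.

Let $y_j$ solve that equation without error term, with initial datum ${\rm sign}(d_j(0))(|d_j(0)|-\tau_j)_+$. By \eqref{Zbasic} and (Z1),
\[
Z(y_j(t))\le m_j:=Z_{\theta_j}(d(k_j)),\qquad\forall t\ge0.
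\]
By (Z2), choose $s\in(0,1)$ such that $W(s)$ has only simple zeros. We have $|d_j-y_j|\le C\tau_j$ on $[0,\ell]$, so \eqref{B} gives
\begin{equation}\label{diff}
|d_j(x,s)-y_j(x,s)|\le\tau_j\,\big(e^{-\g s}+C\,e^{-\k|x|}+o(1)\big).
\end{equation}
Take large radii $\rho<\rho'$ with $W(s)\ne0$ on $[\rho,\rho']$. Let $\chi$ be a radial cut-off between $B_\rho$ and $B_{\rho'}$. Let $\hat y_j$ solve the equation of $y_j$ for $t\ge s$, with
\[
\hat y_j(s)=\chi\,d_j(s)+(1-\chi)\,y_j(s).
\]
On $[0,\rho']$, both $\hat y_j(s)$ and $y_j(s)$ converge to $W(s)$ in $C^1$. Beyond $\rho'$ they coincide. So for large $j$ they have the same number of sign changes, and $Z(\hat y_j(\ell))\le m_j$.

The difference $d_j(s)-\hat y_j(s)$ vanishes on $B_\rho$ and is bounded by \eqref{diff} elsewhere. Evolve it first with the potential $\min\{P,-\g\}$. Its norm then decays by the factor $e^{-\g(\ell-s)}$. By the heat kernel bound, on $B_L\times[s,\ell]$ it is at most $\tau_j\,o_\rho(1)$, where $o_\rho(1)\to0$ as $\rho\to\infty$, uniformly in $j$. The two potentials differ only on $B_L$, so Duhamel's formula yields
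\[
\|d_j(\ell)-\hat y_j(\ell)\|\le\tau_j\,\big(e^{-\g\ell}+o_\rho(1)+o(1)\big).
\]
Since $\g>3\eta$, this is less than $\tau_je^{-3\eta\ell}$ if $\rho$, and then $j$, are large. By \eqref{Zbasic}, inequality \eqref{short} holds after all, a contradiction.

\medskip
\noindent{\it Step three, a linear comparison}: Let $P_0$ be a radial, bounded, uniformly H\"older, $1$-periodic potential with $P_0\le-\g$ for $|x|\ge L$. Let $W^-\not\equiv0$ be a radial entire solution for $P_0$, vanishing at spatial infinity, with $\|W^-(t)\|\le Ce^{-\eta t}$ for $t\le0$.

Let $X$ be the space of continuous radial functions vanishing at infinity, and let $A:X\to X$ be the period map of $P_0$. By Duhamel's formula, $A$ is a compact perturbation of the period map of $\min\{P_0,-\g\}$, whose norm is at most $e^{-\g}$. Hence we can fix $\beta\in(\eta,2\eta)$ and an invariant splitting $X=E\oplus F$, with $\dim E<\infty$, such that in an equivalent norm
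\[
\|Ax\|\ge\alpha_+\|x\|\ \mbox{ on $E$},\qquad\|Ax\|\le\alpha_-\|x\|\ \mbox{ on $F$},\qquad\alpha_-<e^{-\beta}<\alpha_+.
\]
Since $\alpha_-e^\eta<1$, the backward bound on $W^-$ implies that $W^-(k)\in E$ for all $k$.

{\it We claim the following.} Let $P_1$ be a radial, bounded, uniformly H\"older potential with $\|P_1(t)-P_0(t)\|\to0$ as $t\to\infty$. Let $W^+\not\equiv0$ be an $X$-valued solution for $P_1$ on $t\ge0$, with $\|W^+(t)\|\le Ce^{-\beta t}$ and $Z(W^+(0))<\infty$. Then
\begin{equation}\label{cmp}
Z(W^-(0))<Z(W^+(0)).
\end{equation}
This is a form of the ordering of growth rates by zero numbers; compare with \cite{CLM}.

The evolution operators $A_k$ of $P_1$ from time $k$ to time $k+1$ converge to $A$ in norm. Fix $\alpha\in(e^{-\beta},\alpha_+)$. There is $k_0$ such that, for $k\ge k_0$, $A_k$ preserves the cone $\{\|x_F\|\le\|x_E\|\}$ and satisfies $\|(A_kx)_E\|\ge\alpha\|x_E\|$ on it. Since $\alpha_-<\alpha_+$, the ratio $\|x_F\|/\|x_E\|$ tends to zero uniformly along orbits in this cone.

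Approximate a basis of $E$ by smooth, compactly supported radial functions, spanning a space $E'$. Choose $t_0<k_0$ close to $k_0$ such that $W^+(t_0)$ has only simple zeros. If both approximations are good enough, the evolution from $t_0$ to $k_0$ maps $E'$ injectively into the cone. So, for every $k\ge k_0$, there is a solution $Y_k$ for $P_1$ with
\[
Y_k(t_0)\in E',\qquad Y_k(k)_E=W^-(-1).
\]
It satisfies $\|Y_k(t_0)\|_{C^1}\le C\alpha^{-k}$ and $Y_k(k)\to W^-(-1)$. Consider
\[
G_k=W^++s_k\,Y_k,\qquad|s_k|=(\alpha\,e^{-\beta})^{k/2}.
\]
At time $t_0$, the term $s_kY_k$ tends to zero in $C^1$ and has support in a fixed ball. Hence, for large $k$, $Z(G_k(t_0))=Z(W^+(t_0))$, and $G_k(0,t_0)$ has the sign of $W^+(0,t_0)\ne0$. At later times,
\[
G_k(k+\tau)/s_k\to W^-(\tau-1)\qquad\mbox{uniformly, for $\tau\in[0,1]$}.
\]
Pick $\tau\in(0,1)$ with $W^-(0,\tau-1)\ne0$. Choose the sign of $s_k$ so that $G_k(0,k+\tau)$ and $G_k(0,t_0)$ have opposite signs. By (Z1) and (Z3), $Z(G_k(k+1))\le Z(W^+(0))-1$. Letting $k\to\infty$ proves \eqref{cmp}.

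As a consequence,
\begin{equation}\label{finite}
Z(W^-(0))<\infty.
\end{equation}
Indeed, by counting dimensions, $F$ contains a non-zero function $e^{-|x|^2}Q(|x|^2)$, where $Q$ is a polynomial of degree at most $\dim E$. We take it as $W^+(0)$, with $P_1=P_0$.

\medskip
\noindent{\it Step four, long gaps}: Let $k_j\to\infty$ be records followed by gaps that tend to infinity, and let $W^+$ be a corresponding profile. We prove that there is a profile $W^-$ such that
\begin{equation}\label{long}
Z(W^-(0))<\infty,\qquad Z(W^-(0))<Z(W^+(0)).
\end{equation}
Inside the gap, $N_i\le e^{-2\eta(i-k_j)}N_{k_j}$. Thus $\|W^+(t)\|\le Ce^{-2\eta t}$ for $t\ge0$.

Let $k_j'$ be the first strong record after $k_j$, so that $k_j'-k_j\to\infty$. Let $W^-$ be a profile along a subsequence of $k_j'$. Then $\|W^-(t)\|\le Ce^{-\eta t}$ for $t\le0$. For $k_j\le i<k_j'$ we have
\[
e^{\eta i}N_i\le\max_{i'\le k_j}e^{\eta i'}N_{i'}\le C\,e^{\eta k_j}.
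\]
Summing, we find
\begin{equation}\label{cauchy}
\|v(k_j+\ell)-v(i)\|\le C\,e^{-\eta\ell}\qquad\mbox{for $k_j\le k_j+\ell\le i\le k_j'$}.
\end{equation}
We may assume that $v(\cdot,k_j+\cdot)\to V$. By \eqref{cauchy}, $V$ converges uniformly, as $t\to\infty$, to a periodic solution $\phi$. Again by \eqref{cauchy}, $v(\cdot,k_j'+\cdot)\to\phi$. Hence $W^-$ is a solution for the potential $P_0=g_v(t,\phi)$, and the potential of $W^+$ approaches $P_0$ as $t\to\infty$. Now \eqref{long} follows from \eqref{cmp} and \eqref{finite}.

\medskip
\noindent{\it Conclusion}: Let $m$ be the least value of $Z(W(0))$ over all profiles $W$. This number is finite. If the gaps are unbounded, this follows from \eqref{long}. If they are bounded, use \eqref{short} with $\theta=e^{-3\eta k}$. It shows that $Z_{e^{-3\eta k}}(d(k))$, which is finite for large $k$ by \eqref{tail}, is eventually non-increasing along records. Lower semicontinuity then bounds $Z(W(0))$.

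Take records $k_j$ whose profile attains $m$. By \eqref{Zbasic}, there are $\theta_j\ge e^{-3\eta k_j}$ with
\[
\tau_j:=\theta_j/N_{k_j}\to0,\qquad Z_{\theta_j}(d(k_j))\le m.
\]
Set $\theta_j(k)=\theta_je^{-3\eta(k-k_j)}$. At every record $k\ge k_j$ we have
\begin{equation}\label{tol}
e^{-3\eta k}\le\theta_j(k)\le\tau_j\,e^{-\eta(k-k_j)}N_k.
\end{equation}
By \eqref{short}, the inequality
\begin{equation}\label{persist}
Z_{\theta_j(k)}(d(k))\le m
\end{equation}
passes from each record to the next, as long as the gap $\ell$ between them satisfies $\e_\ell\ge\tau_j$.

Suppose that the gaps are unbounded. Since $\e_\ell<1/\ell$, for each $j$ there is a first record $k\ge k_j$ followed by a gap with $\e_\ell<\tau_j$. These gaps tend to infinity with $j$. By \eqref{tol} and \eqref{persist}, a profile $W^+$ along these records has $Z(W^+(0))\le m$. Then \eqref{long} contradicts the minimality of $m$.

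Hence the gaps are bounded. For one large $j$, \eqref{persist} then holds at all later records. By \eqref{tol}, every profile has $Z(W(0))=m$. Shifting a profile to a neighboring record and normalizing gives another profile. So $Z(W(t))=m$ for arbitrarily large positive and negative $t$. By (Z1) and (Z3), $W(0,t)\ne0$ for every profile $W$ and every $t$.

Each large time lies within a bounded distance of a record. By the compactness in step one, there is $c_0>0$ such that
\[
|d(0,t)|\ge c_0\,\|d(t)\|>0\qquad\mbox{for all large $t$}.
\]
In particular, $d(0,t)$ eventually has a constant sign. For large $k_1$ and all $k_2>k_1$, we conclude that
\[
c_0\sum_{k=k_1}^{k_2-1}N_k\le\Big|\sum_{k=k_1}^{k_2-1}d(0,k)\Big|=|v(0,k_2)-v(0,k_1)|\le2\sup|v|.\qedhere
\]
\end{proof}

\section{Convergence to a single periodic solution (Proof of Theorem \ref{main})}\label{sec main}

\begin{proof}[Proof of Theorem \ref{main}]
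By Theorem \ref{thm state}, $h=h_u$ is a homogeneous state with $\l(h)\le0$. Under \eqref{ND}, $u-h$ coincides on $\{|x|\le ct,\ t\ge1\}$ with a localized almost solution $v$. By Theorem \ref{thm conv}, $v$ converges uniformly to a periodic solution $\phi$. Then $p=h+\phi$ is the required limit, and either $p=h$ or $p$ is strictly radially decreasing about a point $x_0$.

In the second case $p$ inherits \eqref{refl1}. If $x_0$ were outside the convex hull of $\spt u_0$, it would lie in a half-space $\{x\cdot\nu>s\}$ disjoint from $\spt u_0$. But $\nu\cdot\nabla p>0$ at $x_0-\e\nu$ for small $\e>0$, which contradicts \eqref{refl1}.
\end{proof}

\end{document}
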